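\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Endomorphisms of $C_0(X)$-algebras]{Crossed products of
$C_0(X)$-dynamical systems without reversible extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an endomorphism of a $C_0(X)$-algebra $A$ lying over a partial
map $\p$ of $X$. We give a short direct proof of Kwa\'sniewski's theorems on the
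ideal structure, pure infiniteness and uniqueness property of the relative
crossed products $C^*(A,\alpha;J)$, in their full generality.

The main step is that, if $\p$ has no periodic points, every positive element of
the crossed product lies in the ideal generated by the elements of
$A^+\cup(1-u^*u)A^+$ that are Cuntz below it. This follows from one operator
inequality and a partition of unity on $X$. No theory of Cuntz--Pimsner algebras
and no permanence theorem for pure infiniteness is needed.
\end{abstract}
\maketitle

\section*{Introduction.}

Since the work of Cuntz \cite{cuntz} and R{\o}rdam \cite{Ror95}, endomorphisms
have been a standard source of purely infinite $C^*$-algebras. To obtain
non-simple examples with a computable ideal lattice, Kwa\'sniewski \cite{Kw}
studied \emph{$C_0(X)$-dynamical systems} $(A,\alpha)$. Here $A$ is a
$C_0(X)$-algebra, and $\alpha$ is given by a proper map $\p:\Delta\to X$ on an
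open set $\Delta\subseteq X$ together with homomorphisms
$\alpha_x:A(\p(x))\to A(x)$. The algebra need not be unital or separable, and
$\alpha$ need not be injective or extendible. For an ideal
$J\subseteq(\ker\alpha)^\bot$, his main general results
\cite[Theorems 4.11 and 4.12]{Kw} are as follows.

$\bullet$ \emph{Ideal structure}. If $\p$ is free, then all ideals of
$C^*(A,\alpha;J)$ are gauge-invariant, and they are parametrized by the $J$-pairs
of ideals in $A$ (Theorem \ref{main} below).

$\bullet$ \emph{Pure infiniteness}. If moreover $A$ is purely infinite, then so
is $C^*(A,\alpha;J)$, provided that $A$ has the ideal property or that the number
of $J$-pairs is finite. The ideal property is inherited as well (Theorem
\ref{main}).

$\bullet$ \emph{Isomorphism theorem}. For a class of continuous systems,
topological freeness of $\p$ outside a set determined by $J$ implies that
injective representations with ideal of covariance $J$ integrate faithfully
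(Theorem \ref{uniqueness} and Remark \ref{comparison}).

\smallskip

The proof in \cite{Kw} has five stages. The crossed product is identified with a
relative Cuntz--Pimsner algebra, so that Katsura's classification of
gauge-invariant ideals \cite{katsura} applies. The system is replaced by a
reversible extension $(B,\beta)$, where $B$ is the fixed point algebra of the
gauge action. A $C^*$-bundle for $B$ is built over an inverse limit space. The
uniqueness theorem for Hilbert bimodules \cite{kwa-top} is applied. Finally, pure
infiniteness is obtained from an Exel--Laca--Quigg type estimate and permanence
theorems for hereditary subalgebras, direct limits and extensions \cite{kr},
\cite{PR}.

Several of these stages have been shortened or generalized. For gauge-invariant
uniqueness and gauge-invariant ideals, see Kakariadis \cite{kak}, Frei
\cite{frei} and, for faithful non-degenerate correspondences, Mukohara and Suzuki
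\cite{MS}. Carlsen, Kwa\'sniewski and Ortega \cite{CKO} improve the isomorphism
theorem by means of multivalued maps dual to $C^*$-correspondences. General pure
infiniteness criteria are due to Kwa\'sniewski and Szyma\'nski
\cite[Theorem 4.10]{KS} and to Kwa\'sniewski and Meyer \cite{KM1}, \cite{KM2}.
To apply their theorems on Fell bundles here, one must still verify residual
aperiodicity and proper infiniteness at the level of $B$.

\bigskip

Our proof stays with $A$ and $X$. Let $u$ be the partial isometry implementing
$\alpha$, and put $S=A^+\cup(1-u^*u)A^+$. We show in Proposition \ref{key} that,
for free $\p$,
\begin{equation}\label{star}
\text{every $c\geq 0$ lies in the ideal generated by }\{s\in S: s\precsim c\}.
\end{equation}
The point is that $C_0(X)$ already commutes with $B$ and suffices to remove all
terms of non-zero degree, so no larger base space is needed. The set $S$ consists
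of the positive cones of two homomorphic images of $A$. Hence \eqref{star} shows
that an ideal is determined by two ideals of $A$, and the hypotheses on $A$ pass
to $S$ immediately. One lemma then settles both cases of pure infiniteness.
Beyond textbook $C^*$-algebra theory, we quote only the elementary rules
(C1)--(C3) of Cuntz comparison stated in Section \ref{prelim}.

What is new is this route; its ingredients have clear precedents. The
decomposition in Lemma \ref{core} comes from \cite{kwa-ext} and is used in
\cite{Kw}. Compression by functions of small support is classical, cf.\
\cite[Section 2]{ELQ}. Property \eqref{star} is a form of the residual supporting
property of \cite[Definition 2.39]{Kw}, \cite{KM1}, \cite{KM2}, whose use goes
back to R{\o}rdam and Sierakowski \cite{RS}. Lemma \ref{realization} combines the
Fock representation \cite{pimsner} with the usual direct limit dilation, cf.\
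\cite{stacey}. Lemma \ref{absorption} uses the cutting argument of R{\o}rdam and
Winter \cite[Section 7]{RW}, and extends the familiar argument for projections,
cf.\ \cite[Proposition 4.7]{kr}. Compactness of ideals is exploited similarly in
\cite[Proposition 2.7]{PR}. Invariant ideals inside $J$ also appear as the
obstruction to uniqueness in \cite{CKO}.

\bigskip

Section \ref{prelim} contains the definitions and two lemmas. In Section
\ref{general} we describe the gauge-invariant ideals for an arbitrary
endomorphism. The main theorems are proved in Section \ref{results}. The
$K$-theory computations of \cite{Kw} are a separate matter and are not treated
here.

\subsection{Notation and conventions}
We write $\N=\{0,1,\dots\}$. Ideals are closed and two-sided, and $\gen{M}$ is
the ideal generated by a set $M$. Homomorphisms preserve adjoints. For positive
matrices $a,b$ over a $C^*$-algebra, $a\precsim b$ means that $y_k^*by_k\to a$
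for some matrices $y_k$, and $a\sim b$ means $a\precsim b\precsim a$. As in
\cite{Kw}, a $C^*$-algebra $D$ is \emph{purely infinite} if
$a\oplus a\precsim a$ for all $a\in D^+$, cf.\ \cite[Theorem 4.16]{kr}. It has
the \emph{ideal property} if each of its ideals is generated by projections.

\section{Preliminaries on Cuntz comparison and crossed products}\label{prelim}

\subsection{Cuntz comparison}
Let $D$ be a $C^*$-algebra and $a,b\in D^+$. The relation $\precsim$ is
transitive and is preserved by direct sums and homomorphisms, and $a\precsim b$
implies $a\in\gen{b}$. We use the following rules, see \cite[Section 2]{kr},
\cite[Proposition 2.4]{Ror92} and \cite[Lemma 3.12(i)]{kr}, respectively.
\begin{itemize}
\item[(C1)] If $a\leq b$ or $a\in\overline{bDb}$, then $a\precsim b$. We have
$a+b\precsim a\oplus b$, with equivalence if $ab=0$. Also
$(y^*y-\e)_+\sim(yy^*-\e)_+$ for $y\in D$ and $\e\geq0$.
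\item[(C2)] If $a\precsim b$ and $\e>0$, then there is $y\in D$ with
$y^*y=(a-\e)_+$ and $yy^*\in\overline{bDb}$.
\item[(C3)] If $M\subseteq D^+$ and $b\oplus t\precsim b$ for all $t\in M$, then
$b\oplus a\precsim b$ for all $a\in\gen{M}^+$. In particular, if
$b\oplus b\precsim b$, then $a\precsim b$ for all $a\in\gen{b}^+$.
\end{itemize}
Rule (C3) holds because $a$ is a limit of elements that are Cuntz below finite
direct sums of members of $M$.

\begin{lem}\label{absorption}
Let $t,c\in D^+$ and $\e>0$. If $t\precsim c$ and
$t\oplus t\precsim(t-2\e)_+$, then $c\oplus t\precsim c$.
\end{lem}
\begin{proof}
By (C2), there is $y$ with $y^*y=(t-\e)_+$ and $r:=yy^*\in\overline{cDc}$. Then
$r\precsim t$ and $(r-\e)_+\sim(t-2\e)_+$, so $r\oplus t\precsim(r-\e)_+$. Put
$g:=\min(r/\e,1)$ and $c':=(1-g)c(1-g)$. The elements $c'$ and $(r-\e)_+$ are
orthogonal and lie in $\overline{cDc}$. Since $c\leq2c'+2gcg$ and
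$gcg\in\overline{rDr}$, we get
\[
c\oplus t\precsim c'\oplus r\oplus t\precsim c'\oplus(r-\e)_+
\sim c'+(r-\e)_+\precsim c. \qedhere
\]
\end{proof}

\subsection{Crossed products}
From now on, $\alpha$ is an endomorphism of a $C^*$-algebra $A$, and $J$ is an
ideal of $A$ with $J\cap\ker\alpha=\{0\}$. A \emph{representation} $(\pi,U)$ of
$(A,\alpha)$ is a non-degenerate representation $\pi$ of $A$ together with an
operator $U$ satisfying $U\pi(a)U^*=\pi(\alpha(a))$ for $a\in A$. It is
\emph{$J$-covariant} if $J$ is contained in
\[
I_{(\pi,U)}:=\{a\in A: U^*U\pi(a)=\pi(a)\}.
\]
The crossed product $C:=C^*(A,\alpha;J)$ is universal for such representations
\cite[Definition 2.7]{Kw}. Thus $A\subseteq C$ is non-degenerate, and $C$ is
generated by $A\cup uA$, where $u\in C^{**}$ satisfies $uau^*=\alpha(a)$ for
$a\in A$ and $u^*ua=a$ for $a\in J$. Each $J$-covariant $(\pi,U)$ gives a
representation $\pi\rtimes U$ of $C$ sending $a$ to $\pi(a)$ and $ua$ to
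$U\pi(a)$.

If $(e_\lambda)$ is an approximate unit of $A$, then $u^ku^{*k}$ is the strong
limit of $\alpha^k(e_\lambda)$. So it is a projection acting as a unit on
$\alpha^k(A)$. Expanding $ww^*$ for $w=ua-\alpha(a)u$ now gives $0$, whence
\[
ua=\alpha(a)u,\qquad au^*=u^*\alpha(a),\qquad a\in A.
\]
Consequently, the projection $q:=1-u^*u$ satisfies
\begin{equation}\label{q}
qa=aq=a-u^*\alpha(a)u,\qquad uq=0=qu^*,\qquad qJ=\{0\}.
\end{equation}

A \emph{monomial} is an element $u^{*k}au^l$ with $k,l\in\N$ and
$a\in A_{k,l}:=\clsp\,\alpha^k(A)A\alpha^l(A)$. A \emph{polynomial} is a finite
sum of monomials. Monomials lie in $C$, because $uC\subseteq C$ and they are
limits of sums of elements $(u^ka_1)^*a_2(u^la_3)$ with $a_i\in A$. In particular
$a\mapsto qa$ is a homomorphism $A\to C$, and $q$ is a multiplier of $C$. For
$a\in A_{k,l}$ we have $u^ku^{*k}a=a=au^lu^{*l}$, and so
\[
(u^{*k}au^l)(u^{*(l+j)}bu^m)=u^{*(k+j)}\alpha^j(a)b\,u^m,
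\qquad b\in A_{l+j,m}.
\]
Hence the polynomials form a dense $*$-subalgebra of $C$.

Universality gives the \emph{gauge action} $\gamma$ of the circle on $C$, where
$\gamma_z$ multiplies $u^{*k}au^l$ by $z^{l-k}$. The positive contraction
$E:=\int_{\mathbb T}\gamma_z\,dz$ fixes the monomials with $k=l$ and kills the
others.

\begin{lem}\label{approximation}
Let $\K$ be an ideal of $C$ and $c\in C^+$. Suppose that $(E(d)-\e)_+\in\K$
whenever $d$ is a positive polynomial and $\|c-d\|<\e$. Then $c\in\K$.
\end{lem}
\begin{proof}
Such $d$ exist for every $\e>0$, and $\|E(c)-(E(d)-\e)_+\|\leq2\e$. So
$E(c)\in\K$. Thus the continuous positive function $z\mapsto\gamma_z(c)+\K$ has
integral zero, and it vanishes at $z=1$.
\end{proof}

\section{General crossed products and their gauge-invariant ideals}\label{general}

In this section, $\alpha$ is an arbitrary endomorphism. We put
\[
S:=A^+\cup qA^+,\qquad S_c:=\{s\in S: s\precsim c\}\quad\text{for }c\in C^+.
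\]

\subsection{Polynomials of degree zero}
Let $B_n$ be the linear span of the monomials $u^{*k}au^k$ with $k\leq n$. If $d$
is a polynomial, then $E(d)\in B_n$ for some $n$.

\begin{lem}\label{core}
Each $B_n$ is a $C^*$-algebra, and $b\in\gen{S_b}$ for every $b\in B_n^+$.
\end{lem}
\begin{proof}
Put $q_k:=q$ for $k<n$, and $q_n:=1$. The maps
\[
\theta_k:A_{k,k}\to C,\qquad\theta_k(a):=u^{*k}q_ka\,u^k,\qquad k=0,\dots,n,
\]
are homomorphisms. Their ranges are mutually orthogonal, since
$\theta_k(a)u^{*l}=u^{*k}aqu^{*(l-k)}=0$ for $k<l\leq n$. By \eqref{q},
\[
u^{*k}au^k=\theta_k(a)+u^{*(k+1)}\alpha(a)u^{k+1},\qquad k<n,\ a\in A_{k,k}.
\]
So $B_n$ is the direct sum of the $C^*$-algebras $\theta_k(A_{k,k})$. Write
$b=\sum_k\theta_k(a_k)$ with $a_k\geq0$, and put $y_k:=q_ka_k^{1/2}u^k\in C$.
Then $q_ka_k=y_ky_k^*\sim y_k^*y_k=\theta_k(a_k)\leq b$. Hence $q_ka_k\in S_b$
and $\theta_k(a_k)\in\gen{S_b}$ for every $k$.
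\end{proof}

\subsection{Gauge-invariant ideals}
A pair $(I,I')$ of ideals of $A$ is a \emph{$J$-pair} if
\[
J\subseteq I'\qquad\text{and}\qquad I=I'\cap\alpha^{-1}(I).
\]
This forces $\alpha(I)\subseteq I$, so it agrees with \cite[Definition 2.17]{Kw}.

\begin{lem}\label{realization}
For every $J$-pair $(I,I')$ there is a representation $(\pi,U)$ of $(A,\alpha)$
with $\ker\pi=I$ and $I_{(\pi,U)}=I'$.
\end{lem}
\begin{proof}
Let $L$ be $\N$ or $\Z$. Suppose that $\sigma_n$, $n\in L$, are possibly
degenerate representations of $A$ on a space $H$ with
$\sigma_{n+1}=\sigma_n\circ\alpha$. The spaces $H_n:=\clsp\,\sigma_n(A)H$
decrease, and
\[
(\pi(a)\xi)_n:=\sigma_n(a)\xi_n,\qquad(U\xi)_n:=\xi_{n+1}
\]
defines a representation of $(A,\alpha)$ on $\bigoplus_{n\in L}H_n$. The operator
$1-U^*U$ is the projection onto the summand $H_0$ if $L=\N$, and is zero if
$L=\Z$.

We use this twice. For $L=\N$, take $\sigma_n:=\sigma\circ\alpha^n$, where
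$\ker\sigma=I'$. For $L=\Z$, represent $\ell^\infty(\N,A/I)/c_0(\N,A/I)$
faithfully, and let $\sigma_n(a)$ be the class of the sequence
$(\alpha^{n+k}(a)+I)_k$, which is defined for large $k$. Let $(\pi,U)$ be the
direct sum of the two resulting representations. Then $I_{(\pi,U)}=I'$, and
\[
\ker\pi=\{a\in A:\ \alpha^k(a)\in I'\text{ for all }k\in\N,
\text{ and }\|\alpha^k(a)+I\|\to0\}.
\]
This ideal contains $I$. Conversely, $\alpha$ induces an injective, hence
isometric, homomorphism $I'/I\to A/I$. So for $a\in\ker\pi$ the sequence
$\|\alpha^k(a)+I\|$ is constant, and $a\in I$.
\end{proof}

The \emph{pair of an ideal} $\I$ of $C$ consists of the ideals
\[
I:=A\cap\I,\qquad I':=\{a\in A: qa\in\I\}.
\]

\begin{prop}[cf.\ Theorem 2.19 in \cite{Kw}]\label{pairs}
Taking pairs is an order preserving bijection from the gauge-invariant ideals of
$C$ onto the $J$-pairs. Its inverse is $(I,I')\mapsto\gen{I\cup qI'}$.
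\end{prop}
\begin{proof}
Let $\I$ be an ideal with pair $(I,I')$. Clearly $J\subseteq I'$. For $a\in A^+$
and $y:=ua^{1/2}\in C$ we have $a=qa+y^*y$ and $\alpha(a)=yy^*$. So $a\in\I$ if
and only if both $qa$ and $\alpha(a)$ lie in $\I$. Thus $(I,I')$ is a $J$-pair.

Suppose that $\I$ is gauge-invariant. Let $c\in\I^+$, and let $d$ be a positive
polynomial with $\|c-d\|<\e$. Since $E(c)\in\I$, the element $e:=(E(d)-\e)_+$
lies in $\I$. By Lemma \ref{core}, $e\in\gen{S_e}\subseteq\gen{\I\cap S}$. Lemma
\ref{approximation} now gives $\I=\gen{\I\cap S}=\gen{I\cup qI'}$.

Finally, let $(I,I')$ be any $J$-pair, and take $(\pi,U)$ from Lemma
\ref{realization}. The gauge-invariant ideal $\gen{I\cup qI'}$ is contained in
$\ker(\pi\rtimes U)$, whose pair is $(I,I')$. So its own pair is $(I,I')$.
\end{proof}

We record the accompanying description of quotients, although it is not needed
below.

\begin{cor}
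If $\I$ is the gauge-invariant ideal with pair $(I,I')$, then
$C/\I\cong C^*(A/I,\alpha_I;I'/I)$, where $\alpha_I(a+I):=\alpha(a)+I$.
\end{cor}
\begin{proof}
Universality gives a gauge-equivariant surjection of $C$ onto
$C^*(A/I,\alpha_I;I'/I)$. By Proposition \ref{pairs}, the zero ideal of the
latter algebra has the pair $(\{0\},I'/I)$. So the kernel is gauge-invariant with
pair $(I,I')$, and it equals $\I$.
\end{proof}

\section{Crossed products of free and topologically free systems}\label{results}

In this section, $(A,\alpha)$ is a \emph{$C_0(X)$-dynamical system}. Thus $X$ is
a locally compact Hausdorff space, $C_0(X)$ acts non-degenerately on $A$ by
central multipliers, and $\p:\Delta\to X$ is a continuous proper map on an open
set $\Delta\subseteq X$ such that
\[
\alpha(fa)=\Phi(f)\alpha(a),\qquad f\in C_0(X),\ a\in A.
\]
Here $\Phi(f)$ equals $f\circ\p$ on $\Delta$ and $0$ elsewhere. We extend $\p$ to
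a self-map of $X\cup\{\infty\}$ by sending all points outside $\Delta$ to
$\infty$. This map is continuous by properness, and $\Phi(f)=f\circ\p$. A point
$x\in X$ is \emph{periodic} if $\p^j(x)=x$ for some $j\geq1$. We call $\p$
\emph{free} if no point of $X$ is periodic.

\subsection{Localization over $X$}
As $A$ is non-degenerate in $C$, the algebra $C_0(X)$ acts non-degenerately on
$C$ by multipliers. From $ufa=\alpha(fa)u=\Phi(f)ua$ we get $uf=\Phi(f)u$. So for
every monomial
\begin{equation}\label{module}
f\cdot u^{*k}au^l=u^{*k}\Phi^k(f)a\,u^l,\qquad
u^{*k}au^l\cdot f=u^{*k}\Phi^l(f)a\,u^l.
\end{equation}
In particular, $fb=bf\in B_n$ for $b\in B_n$.

\begin{lem}\label{local}
Let $d$ be a polynomial. Every non-periodic $x\in X$ has an open neighbourhood
$V\subseteq X$ such that $hdh=hE(d)h$ for all $h\in C_0(V)$.
\end{lem}
\begin{proof}
It suffices to treat a monomial $d=u^{*k}au^l$ with $j:=|k-l|>0$. Since
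$\p^j(x)\neq x$, we can choose $V$ with $\p^j(V)\cap V=\emptyset$. Then
$h\Phi^j(h)=0$, and so $\Phi^k(h)\Phi^l(h)=0$. By \eqref{module}, $hdh=0$.
\end{proof}

\begin{prop}\label{key}
If $\p$ is free, then $c\in\gen{S_c}$ for every $c\in C^+$.
\end{prop}
\begin{proof}
Let $d$ be a positive polynomial with $\|c-d\|<\e$, and put
$e:=(E(d)-\e)_+\in B_n$, for a suitable $n$. By Lemma \ref{approximation}, it
suffices to show that $e\in\gen{S_c}$. If $h\in C_0(X)^+$ satisfies $hdh=hE(d)h$,
then
\[
h^2e^3=eh(E(d)-\e)he=eh(d-\e)he\leq(he)^*c\,(he).
\]
Thus $h^2e^3\precsim c$. As $h^2e^3\in B_n^+$, Lemma \ref{core} gives
$h^2e^3\in\gen{S_c}$. By Lemma \ref{local} and a partition of unity, every
$f\in C_c(X)^+$ is a finite sum of such functions $h^2$. Hence
$fe^3\in\gen{S_c}$ for all these $f$, and therefore $e\in\gen{S_c}$.
\end{proof}

\subsection{Ideal structure and pure infiniteness}

\begin{thm}[Theorem 4.12 in \cite{Kw}]\label{main}
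Let $\p$ be free. Then every ideal of $C=C^*(A,\alpha;J)$ is gauge-invariant, and
taking pairs is a bijection from the ideals of $C$ onto the $J$-pairs.
Furthermore:
\begin{itemize}
\item[(i)] If $A$ is purely infinite and has the ideal property, then $C$ is
purely infinite and has the ideal property.
\item[(ii)] If $A$ is purely infinite and the number of $J$-pairs is finite, then
$C$ is purely infinite and has finitely many ideals.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition \ref{key}, every ideal $\I$ is generated by $\I\cap S$, and so is
gauge-invariant. Proposition \ref{pairs} gives the bijection and the formula
$\I=\gen{I\cup qI'}$. Hence in case (ii) there are finitely many ideals. In case
(i), $I$ and $I'$ are generated by projections, so $\I$ is generated by
projections belonging to $S$. Only pure infiniteness remains to be proved.

Since $A$ is purely infinite and $a\mapsto qa$ is a homomorphism, we have
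$s\oplus s\precsim s$ for all $s\in S$. By (C3),
\begin{equation}\label{dominate}
s\in S,\quad a\in\gen{s}^+\quad\Longrightarrow\quad a\precsim s.
\end{equation}
We claim that in both cases every ideal of $C$ is generated by elements of
\[
T:=\{t\in S:\ t\oplus t\precsim(t-\e)_+\text{ for some }\e>0\}.
\]
In case (i) this holds because $T$ contains all projections in $S$. In case (ii)
we even have $T=S$. Indeed, for $s\in S$ the ideals $\gen{(s-\e)_+}$ increase as
$\e$ decreases to $0$, so one of them contains $s$. As $(s-\e)_+\in S$, it
follows from \eqref{dominate} that $s\oplus s\precsim s\precsim(s-\e)_+$.

Now let $c\in C^+$ and $M:=\{t\in T: t\precsim c\}$. For $s\in S_c$, the ideal
$\gen{s}$ is generated by elements of $T$, and these lie in $M$ by
\eqref{dominate}. Thus $c\in\gen{S_c}\subseteq\gen{M}$. By Lemma
\ref{absorption}, $c\oplus t\precsim c$ for all $t\in M$. So
$c\oplus c\precsim c$ by (C3).
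\end{proof}

\begin{rem}
The proof shows that, for free $\p$, the ideal property passes from $A$ to $C$
whether or not $A$ is purely infinite. For pure infiniteness in (ii), the
ascending chain condition on $J$-pairs is enough.
\end{rem}

\subsection{The isomorphism theorem}
Let $a(x)$ denote the image of $a\in A$ in the fiber
$A(x):=A/C_0(X\setminus\{x\})A$. Then $(fa)(x)=f(x)a(x)$ and
$\|a\|=\sup_x\|a(x)\|$, see \cite[Appendix C]{williams}. The $C_0(X)$-algebra $A$
is \emph{continuous} if all the functions $x\mapsto\|a(x)\|$ are continuous. For
an ideal $I$ of $A$, we write $I(x)$ for its image in $A(x)$. For $x\in\Delta$,
the homomorphism $\alpha_x:A(\p(x))\to A(x)$ is given by
$\alpha_x(a(\p(x)))=\alpha(a)(x)$.

An \emph{entrance} to a periodic orbit $O\subseteq X$ is a point of
$\p^{-1}(O)\setminus O$. Note that an entrance is never periodic. The map $\p$ is
\emph{topologically free outside} $Y\subseteq X$ if no non-empty open subset of
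$X$ consists of periodic points whose orbits miss $Y$ and have no entrance
\cite[Definition 2.37]{Kw}.

\begin{thm}[cf.\ Theorem 4.11 in \cite{Kw}]\label{uniqueness}
Suppose that $A$ is continuous, that every $\alpha_x$ is injective, and that $\p$
is topologically free outside $Y:=\{x\in X: J(x)=\{0\}\}$. If $(\pi,U)$ is a
representation with $\pi$ injective and $I_{(\pi,U)}=J$, then $\pi\rtimes U$ is
faithful.
\end{thm}
\begin{proof}
The ideal $\I:=\ker(\pi\rtimes U)$ has the pair $(\{0\},J)$, so it meets $A$ and
$qA$ trivially. By Lemma \ref{core} it meets each $B_n$ trivially, that is,
$\pi\rtimes U$ is isometric on $B_n$. We claim that every
$b\in\overline{E(\I)}$ satisfies
\begin{itemize}
\item[(a)] $qb=0$;
\item[(b)] $\inf\{\|hbh\|: h\in C_0(X),\ 0\leq h\leq1,\ h(x)=1\}=0$ for all
non-periodic $x\in X$.
\end{itemize}
Both conditions are closed, so we may assume that $b=E(c)$ with $c\in\I$. The
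relation $qE(c)=qcq\in qA$ holds for monomials by \eqref{q}, and hence on all of
$C$. So $qb\in\I\cap qA=\{0\}$. Next, let $d$ be a polynomial. By Lemma
\ref{local}, there is $h$ as in (b) with $hdh=hE(d)h\in B_n$ for some $n$. Then
\[
\|hE(d)h\|=\|(\pi\rtimes U)(h(d-c)h)\|\leq\|d-c\|.
\]
Thus $\|hbh\|\leq2\|d-c\|$, which proves the claim.

Let $(I,I')$ be the pair of the gauge-invariant ideal
$\K:=\clsp\bigcup_z\gamma_z(\I)$. We have
$I\cup qI'\subseteq E(\K)\subseteq\overline{E(\I)}$. By (a), $qI'=\{0\}$, and so
$I\subseteq I'\subseteq I_{(\pi,U)}=J$. Hence the open set
\[
W:=\{x\in X: I(x)\neq\{0\}\}
\]
misses $Y$. By (b), it consists of periodic points. Since $\alpha(I)\subseteq I$
and the $\alpha_x$ are injective, $\p^{-1}(W)\subseteq W$. So $W$ contains the
orbit of each of its points, together with all entrances to that orbit. As
entrances are not periodic, there are none. Topological freeness forces
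$W=\emptyset$. Thus $I=\{0\}$, and $\I\subseteq\K=\gen{I\cup qI'}=\{0\}$ by
Proposition \ref{pairs}.
\end{proof}

\begin{rem}\label{comparison}
Theorem \ref{uniqueness} contains \cite[Theorem 4.11]{Kw}. There $A$ is
continuous with non-zero fibers, the exceptional set is the closure of
$\{x: J(x)\neq A(x)\}$, and one of two hypotheses is made. The first is that $J$
is complemented, each $J(x)$ is $\{0\}$ or $A(x)$, and each $\alpha_x$ is
injective. The second is that $X=\Prim(A)$, as in \cite[Example 3.8]{Kw}; then
the fibers are simple, and $\Delta$ is chosen so that each $\alpha_x$ is
injective. In both cases $\{x: J(x)\neq A(x)\}$ is our set $Y$, which is closed
by continuity.

That choice of $\Delta$ must be regarded as part of the second hypothesis,
because zero maps $\alpha_x$ can create spurious entrances. For example, take
$X=\Delta=\{1,2\}$, $\p\equiv1$, $A=\mathbb C^2$, $\alpha(a_1,a_2)=(a_1,0)$ and
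$J=\mathbb C\oplus0$. The only periodic orbit has an entrance, but the
representation of $C\cong C(\mathbb T)\oplus\mathbb C$ on $\mathbb C^2$ given by
$U=\operatorname{diag}(1,0)$ is not faithful.
\end{rem}

\end{document}
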